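\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\bM}{\mathbb M}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Stability of Benney--Luke wave trains]
{Asymptotic stability of solitary wave trains through collisions
in the Benney--Luke model}
\author{Claude}
\date{Autonomous unpublished manuscript}

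\begin{abstract}
We consider trains of supersonic solitary waves of the one-dimensional
Benney--Luke equation with weak surface tension. In this model the
second variation of the energy-momentum functional has infinitely many
directions of each sign. Mizumachi, Pego and Quintero proved that a
single spectrally stable wave is asymptotically stable in energy norm.
We prove this for any finite train of such waves, moving in one or both
directions. Speeds may coincide, and close speeds may come in any
order, so the result covers overtaking collisions of any number of
nearly equal waves. The orbital estimate is linear in the size $\ep$
of the perturbation, and convergence holds outside a cone of speed
$1+O(\ep^{4/3})$, with optimal exponent. The final speeds are the
eigenvalues of an explicit Jacobi matrix, up to $O(\ep^{3/2})$.
For waves of small amplitude the results are unconditional.
\end{abstract}
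\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior of several interacting
solitary waves of the equation
\begin{equation}\label{e.bl}
\pd_t^2\varphi-\pd_x^2\varphi+a\pd_x^4\varphi-b\pd_x^2\pd_t^2\varphi
+(\pd_t\varphi)(\pd_x^2\varphi)+2(\pd_x\varphi)(\pd_x\pd_t\varphi)=0,
\end{equation}
the one-dimensional form of the long-wave model of Benney and Luke
\cite{BL}. We take $0<a<b$, the case of weak or zero surface tension.
There is then a solitary wave of each speed $c$ with $|c|>1$.

As with gravity water waves, these waves are infinitely indefinite
critical points of the energy-momentum functional, so the variational
approach to stability does not apply. Mizumachi, Pego and Quintero
\cite{MPQ} used instead exponentially weighted norms, in the tradition
of \cite{PW}, and the splitting method of \cite{Miz09}. They showed
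that one spectrally stable wave is orbitally and asymptotically stable
in $H^1$, and that small waves are spectrally stable. Mizumachi and
Shimabukuro \cite{MS17,MS20} later treated one line solitary wave in
two dimensions. We know of no published stability theorem for more
than one wave of \eqref{e.bl} in this regime.

More is known for other models. Martel, Merle and Tsai \cite{MMT}
proved stability of generalized KdV trains with strictly increasing
speeds. Collisions of two nearly equal waves were analyzed by
Mizumachi \cite{Miz03} and Martel and Merle \cite{MM10,MM11} for
generalized KdV and BBM equations, and by Pilod and Valet \cite{PV} for
the Zakharov--Kuznetsov equation. In all these cases each wave is a
constrained minimizer. Among indefinite problems, the closest results
concern small waves in FPU lattices: two counter-propagating waves in
\cite{HW}, and $N$ waves near a KdV multi-soliton in \cite{Miz13}.

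We show here that spectral stability of the individual waves suffices
for the stability of a whole train of Benney--Luke waves, with no gap
condition on the speeds. The waves need not drift apart at a linear
rate, and they may first approach each other. We also obtain sharper
conclusions for a single wave. Compared with Theorems 2.4 and 2.5 of
\cite{MPQ}:
\begin{itemize}
\item the orbital bound is $O(\ep)$ in place of $O(\ep^{1/2})$;
\item convergence holds on $|x|\ge\sigma t$ for every
$\sigma>1+C\ep^{4/3}$, in place of $x\ge\sigma t$ with $\sigma$ fixed
in advance;
\item a perturbation with weight $x^\mu$ has an asymptotic phase when
$\mu>\frac12$, with rate $t^{1/2-\mu}$, in place of $\mu>1$ and
$t^{1-\mu}$;
\item for exponentially localized perturbations the solution is
described on the whole line.
\end{itemize}
We do not enlarge the range of speeds for which spectral stability is
known. Nor do we treat head-on collisions, or collisions of waves with
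very different speeds.

The argument has two parts. In the first we bound the remainder near
each wave in $L^2$ in time. We cut it off at a distance $R$ ahead of
the wave and apply the linear decay estimate of \cite{MPQ} with weight
$e^{\beta x}$. The error from the cutoff is controlled by a virial
estimate with a steeper weight, of exponent $\nu>\beta$. A wave then
acts back on itself only through a factor $e^{(\beta-\nu)R}$, and
otherwise it is driven mainly by the waves ahead of it. This gives a
triangular system of inequalities, whatever the relative motion of the
waves. Cut-off orthogonality conditions, and the use of linear decay
to close a virial estimate, are also features of the virial--Kato
method of Cuccagna, Maeda and collaborators for single waves
\cite{BCM,CDM}. In \cite{CDM} orbital stability is an input, whereas
here it is a consequence.

In the second part we show that the positions and suitably corrected
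speeds obey the open Toda lattice, with errors integrable in time. Such
a reduction goes back, at the formal level, to Gorshkov and Ostrovsky
\cite{GO}. The repulsion keeps the waves apart, and the Lax form of the
lattice \cite{Fl,Mo} identifies the final speeds.

\section{Statement of main results}

\subsection{Equations of motion}
Put $u=(q,r)=(\pd_x\varphi,\pd_t\varphi)$, $A=I-a\pd_x^2$ and
$B=I-b\pd_x^2$. Then \eqref{e.bl} becomes
\begin{equation}\label{e.sys}
\pd_tu=Lu+f(u,u),\qquad
L=\begin{pmatrix}0&\pd_x\\ B^{-1}A\pd_x&0\end{pmatrix},
\end{equation}
with the symmetric bilinear map
\[
f(u,\tilde u)=\begin{pmatrix}0\\-B^{-1}G(u,\tilde u)\end{pmatrix},
\qquad
G(u,\tilde u)=\tfrac12(r\tilde q'+\tilde rq')+q\tilde r'+\tilde qr'.
\]
The energy density and its differential are
\[
\E(u)=\tfrac12(q^2+r^2+aq'^2+br'^2),\qquad
\E'(u)\tilde u=q\tilde q+r\tilde r+aq'\tilde q'+br'\tilde r'.
\]
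We write $E(u)=\int\E(u)\,dx$ and
$(u,\tilde u)_E=\int\E'(u)\tilde u\,dx$. The operator $L$ is skew for
this inner product. Since $rG(u,u)=(r^2q)'$, we have
$(f(u,u),u)_E=0$, and by polarization
\begin{equation}\label{e.polar}
(f(u,u),v)_E+2(f(u,v),u)_E=0.
\end{equation}
Data in $H^1$ give global solutions in $C(\R;H^1)\cap C^1(\R;L^2)$
with constant energy \cite{MPQ}. If $u$ is a solution, then so are
$u(-t,-x)$ and $\mathcal Ru$, where
\[
\mathcal R(q,r)(x)=(-q(-x),r(-x)).
\]

\subsection{Solitary waves}
For $|c|>1$ the wave $u_c(x-ct)$ has profile $u_c=(q_c,-cq_c)$, where
\begin{equation}\label{e.sol}
q_c(x)=\frac{c^2-1}{c}\sech^2\frac{\alpha(c)x}{2},\qquad
\alpha(c)=\sqrt{\frac{c^2-1}{bc^2-a}}<\frac1{\sqrt b}.
\end{equation}
Note that $\mathcal Ru_c=u_{-c}$. We write $E_c=E(u_c)$ and
$E_c'=dE_c/dc$. By \cite[Lemma B.1]{MPQ} and reflection, $cE_c'>0$.

\subsection{Spectral and linear stability}
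Let $L^2_\beta$ and $H^1_\beta$ be the spaces with norms
$\|e^{\beta x}g\|_{L^2}$ and $\|e^{\beta x}g\|_{H^1}$, and let
$\ip{\cdot,\cdot}$ be the $L^2$ pairing. For $c>1$ set
\[
\LL_c=L+c\pd+2f(u_c,\cdot),\qquad
\zeta_{1,c}=\pd_xu_c,\qquad \zeta_{2,c}=-\pd_cu_c.
\]
We call the speeds $\pm c$ \emph{spectrally stable} if, for some
$\beta\in(0,\alpha(c))$, the operator $\LL_c$ in $L^2_\beta$ has no
eigenvalue $\lambda\neq0$ with $\re\lambda\ge0$. This then holds for
every such $\beta$; see Appendix~\ref{a.weight}. The linear theory that
we need is contained in Appendix B, Lemma 2.6 and Theorem 2.3 of
\cite{MPQ}.

\begin{proposition}[\cite{MPQ}]\label{p.lin}\
\begin{itemize}
\item[(i)] For $c>1$ there are functions $\zeta^*_{1,c}$,
$\zeta^*_{2,c}$, smooth in $(c,y)$, such that
\[
\ip{\zeta_{i,c},\zeta^*_{k,c}}=\delta_{ik},\qquad
\LL_c^*\zeta^*_{1,c}=\zeta^*_{2,c},\qquad \LL_c^*\zeta^*_{2,c}=0.
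\]
They and their derivatives are $O(\min(1,e^{\beta y}))$ for each
$\beta\in(0,\alpha(c))$, locally uniformly in $c$.
\item[(ii)] Let $s>1$ be spectrally stable and $0<\beta<\alpha(s)$.
There are $\hat\delta,\gamma,C>0$ with the following property. Suppose
that $c(t)$, $\eta(t)$ are continuous, $\sup(|c-s|+|\eta|)<\hat\delta$,
and $w,F\in C([0,T);H^1_\beta)$ satisfy
\[
\pd_tw=\LL_{c(t)}w+\eta(t)\pd_yw+F,\qquad
\ip{w,\zeta^*_{i,c(t)}}=0\quad(i=1,2).
\]
Then
\[
\|w(t)\|_{H^1_\beta}\le Ce^{-\gamma t}\|w(0)\|_{H^1_\beta}
+C\int_0^te^{-\gamma(t-\tau)}\|F(\tau)\|_{H^1_\beta}\,d\tau.
\]
\item[(iii)] There is $c_*>1$ such that every speed with $1<|c|<c_*$
is spectrally stable.
\end{itemize}
\end{proposition}

\subsection{Nonlinear stability}
Fix $N\ge1$ and spectrally stable reference speeds
\[
s_1\le s_2\le\dots\le s_N,\qquad |s_j|>1.
\]
Repetitions and both signs are allowed. By
Proposition~\ref{p.lin}(iii), any speeds with $1<|s_j|<c_*$ will do.
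Put
\[
\alpha_{kl}=\min(\alpha(s_k),\alpha(s_l)),\qquad
\alpha_j=\alpha_{j,j+1}.
\]
We consider data
\begin{equation}\label{e.data}
u(0)=\sum_{j=1}^NU_j^0+v_0,\qquad U_j^0=u_{c_j^0}(\cdot-x_j^0),
\end{equation}
with gaps $d_j^0=x_{j+1}^0-x_j^0$, and we measure them by
\[
\ep=\|v_0\|_{H^1}+\sum_{j=1}^N|c_j^0-s_j|
+\sum_{j=1}^{N-1}e^{-\alpha_jd_j^0/2}.
\]
The actual speeds $c_j^0$ need not be ordered.

\begin{theorem}[Spectral stability implies stability of trains]
\label{t.1}
There are $\delta,C>0$, depending only on $a$, $b$ and the $s_j$, such
that the following holds when $\ep\le\delta$. There are $C^1$ functions
$c_j$, $x_j$ on $[0,\infty)$, with gaps $d_j=x_{j+1}-x_j$, such that
$|c_j(0)-c_j^0|+|x_j(0)-x_j^0|\le C\|v_0\|_{H^1}$ and, for all $t\ge0$,
\begin{gather}
\Big\|u(t)-\sum_ju_{c_j(t)}(\cdot-x_j(t))\Big\|_{H^1}
\le C\big(\|v_0\|_{H^1}+\ep^{5/4}\big),\label{OS}\\
\sum_j\big(|c_j(t)-s_j|+|\dot x_j(t)-s_j|\big)
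+\sum_{j<N}e^{-\alpha_jd_j(t)/2}\le C\ep.\label{PS}
\end{gather}
As $t\to\infty$, each gap $d_j$ tends to infinity, and $c_j$ and
$\dot x_j$ have a common limit $c_j^+$, with $c_1^+\le\dots\le c_N^+$.
For every $\sigma>1+C\ep^{4/3}$,
\begin{equation}\label{AS}
\lim_{t\to\infty}\Big\|u(t)-\sum_ju_{c_j^+}(\cdot-x_j(t))
\Big\|_{H^1(|x|\ge\sigma t)}=0.
\end{equation}
\end{theorem}

The final speeds can be read off from the data. Define
\begin{equation}\label{e.kappa}
\kappa(c)=\left(\frac{32(c^2-1)^3}{\alpha(c)\,cE_c'}\right)^{1/2},
\end{equation}
and let $J^0$ be the symmetric tridiagonal matrix with
\[
J^0_{jj}=c_j^0+\frac{(U_j^0,v_0)_E}{E'_{c_j^0}},\qquad
J^0_{j,j+1}=\begin{cases}
\kappa(s_j)e^{-\alpha_jd_j^0/2}&\text{if }s_j=s_{j+1},\\
0&\text{if }s_j<s_{j+1}.\end{cases}
\]

\begin{theorem}[Final speeds and collisions]\label{t.2}
Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $J^0$. In the
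setting of Theorem~\ref{t.1},
\begin{equation}\label{e.eig}
|c_j^+-\lambda_j|\le C\ep^{3/2}.
\end{equation}
If $s_1=\dots=s_N$, then Theorem~\ref{t.1} also holds for negative
times, with limits $c_1^-\ge\dots\ge c_N^-$ as $t\to-\infty$, and
$|c_j^+-c^-_{N+1-j}|\le 2C\ep^{3/2}$.
\end{theorem}

For example, take $c_j^0=s_j=s$ and $d_j^0=d$, and suppose that
$\|v_0\|_{H^1}\le\eta\ep_0$, where $\ep_0=e^{-\alpha(s)d/2}$. Both the
incoming and the outgoing speeds are then
\[
s+2\kappa(s)\ep_0\cos\frac{k\pi}{N+1}+O(\eta\ep_0+\ep_0^{3/2}),
\qquad k=1,\dots,N.
\]
For small $\eta$ and $\ep_0$ these are distinct. Thus the $N$ waves
converge, collide, and separate with the order of their speeds
reversed.

For localized perturbations we obtain rates. Let
$\TT(y)=\int_y^\infty\E(v_0)\,dx$.

\begin{theorem}[Asymptotic phase and decay rates]\label{t.3}
Assume the setting of Theorem~\ref{t.1}.
\begin{enumerate}
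\item Suppose that the $c_j^+$ are distinct and
$\int_1^\infty(\TT(y)/y)^{1/2}dy<\infty$. Then
$x_j^+=\lim_{t\to\infty}(x_j(t)-c_j^+t)$ exists whenever $s_j>0$. For
each $\sigma$ as in \eqref{AS} there is $\theta>0$ such that
\[
\Big\|u(t)-\sum_{s_j>0}u_{c_j^+}(\cdot-c_j^+t-x_j^+)
\Big\|_{H^1(x\ge\sigma t)}
=O\Big(e^{-\theta t}+\int_{\theta t}^\infty\sqrt{\TT(y)/y}\,dy\Big).
\]
The reflected statement holds for the waves with $s_j<0$.
\item Suppose that the $s_j$ are distinct, and let $\mu>0$. There are
$\delta_\mu,\theta>0$ such that, if $\ep\le\delta_\mu$ and
$e^{\mu|x|}v_0\in H^1$, then exactly one solution $V\in C(\R;H^1)$ of
\eqref{e.sys} satisfies
\[
\Big\|u(t)-\sum_ju_{c_j^+}(\cdot-c_j^+t-x_j^+)-V(t)\Big\|_{H^1(\R)}
=O(e^{-\theta t}).
\]
Moreover $\sup_t\|V(t)\|_{H^1}\le C\ep$.
\end{enumerate}
\end{theorem}

If $\int_0^\infty x^{2\mu}\E(v_0)\,dx<\infty$ with $\mu>\frac12$, then
$\TT(y)=O(y^{-2\mu})$, and the rate in (1) is $O(t^{1/2-\mu})$.

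\begin{remark}
The weak ordering of the $s_j$ is necessary. If $s_j>s_{j+1}$ and
$\ep$ is small, the bounds on the velocities and on the gaps in
\eqref{PS} cannot both hold for all time.
\end{remark}

\begin{remark}
The exponent $4/3$ is optimal already for $N=1$. Let $s_1>1$ and
$s'=1+\eta^2$, with $\eta$ small. Take $c_1^0=s_1$ and
$v_0=u_{s'}(\cdot-x_1^0+d)$, so that $\ep\simeq\eta^{3/2}$. For large
$d$, Theorem~\ref{t.1} applies to the pair $(s',s_1)$. It shows that the
small wave persists with speed greater than $1+\eta^2/2$. Hence
\eqref{AS} fails for the single wave at a value of $\sigma$ with
$\sigma-1\simeq\ep^{4/3}$.
\end{remark}

\part{Local decay of the remainder}

Our goal in this part is Corollary~\ref{c.energy}. It bounds the
remainder by its initial value and the overlap of the waves, for as
long as the solution stays near a train. We write $g\lesssim g'$ for
$g\le Cg'$.

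\section{Virial transport estimate}

Call a positive, locally Lipschitz function $W$ a \emph{weight} if
$|W'|\le W/(2\sqrt b)$. Uniformly over weights,
$\|Wv\|_{H^1}\simeq\|Wv\|_{L^2}+\|Wv'\|_{L^2}$. The convolution kernels
of $B^{-1}$ and $\pd B^{-1}$ are $O(e^{-|x|/\sqrt b})$, so Young's
inequality gives
\begin{equation}\label{e.W}
\begin{gathered}
\|WB^{-1}g\|_{H^1}\lesssim\|Wg\|_{L^2},\\
\|Wf(u,\tilde u)\|_{H^1}\lesssim
\big\|W(|u||\tilde u'|+|u'||\tilde u|)\big\|_{L^2}.
\end{gathered}
\end{equation}
The next lemma refines the virial lemma of \cite{MPQ}. It allows a
source term, and it uses the dispersive part of the energy flux to
absorb the cubic terms.

\begin{lemma}\label{l.vir}
There is $C_0=C_0(a,b)$ with the following property. Let
$0<\nu\le1/(4\sqrt b)$, and let $\Theta(t,x)$ be a product of one or two
factors
\[
1+\tanh\nu_i(x-\xi_i(t)),\qquad
0<\nu_i\le\nu,\quad \xi_i\in C^1,\quad\dot\xi_i\ge\sigma.
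\]
Suppose that $v,F\in C([0,T];H^1)$, $\|v\|_{H^1}\le1$ and
$\pd_tv=Lv+f(v,v)+F$. Then $\frac d{dt}E(v)=(v,F)_E$, and
\begin{equation}\label{e.vir}
\frac d{dt}\int\Theta\,\E(v)
+\big(\sigma-1-C_0\nu-C_0\|v\|_{H^1}^{4/3}\big)\int\Theta_x\,\E(v)
\le\int\Theta\,\E'(v)F.
\end{equation}
\end{lemma}

\begin{proof}
Write $v=(q,r)$. Direct calculation gives
$\E'(v)Lv=\pd_x\F_2(v)$ and $\E'(v)f(v,v)=\pd_x\F_3(v)$, where
\[
\F_2(v)=rB^{-1}Aq+aq'r',\qquad
\F_3(v)=-r^2q-br\,\pd B^{-1}G(v,v).
\]
Hence $\pd_t\E(v)=\pd_x(\F_2+\F_3)+\E'(v)F$. For $H^1$ solutions this
is justified by mollification, which commutes with $L$. The formula
for $\frac d{dt}E(v)$ follows.

Each factor $\Theta_i$ satisfies $0<\Theta_i'\le2\nu\Theta_i$ and
$|\Theta_i''|\le2\nu\Theta_i'$. Therefore
\begin{equation}\label{e.Theta}
0<\Theta_x\le4\nu\Theta,\qquad|\Theta_{xx}|\le4\nu\Theta_x,\qquad
\Theta_t\le-\sigma\Theta_x.
\end{equation}
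So $\psi=\Theta_x^{1/2}$ is a weight with $|\psi'|\le2\nu\psi$. Put
$\tilde v=\psi v$. It suffices to prove that
\begin{equation}\label{e.vir1}
\int\psi^2(\E+\F_2+\F_3)(v)\ge
-C\big(\nu+\|v\|_{H^1}^{4/3}\big)\|\tilde v\|_{H^1}^2.
\end{equation}

We have $B^{-1}A=\frac ab+(1-\frac ab)B^{-1}$. Also
$|\psi(x)-\psi(x')|\le2\nu|x-x'|e^{2\nu|x-x'|}\psi(x')$, which gives
$\|[\psi,B^{-1}]q\|_{L^2}\lesssim\nu\|\psi q\|_{L^2}$. Thus
\[
\int\psi^2(\E+\F_2)(v)=\int(\E+\F_2)(\tilde v)
+O(\nu\|\tilde v\|_{H^1}^2).
\]
The quadratic form $2\int(\E+\F_2)$ has symbol
\[
\begin{pmatrix}1+ak^2&m\\ m&1+bk^2\end{pmatrix},\qquad
0<m=\frac{1+ak^2}{1+bk^2}+ak^2\le1+ak^2.
\]
Its determinant is at least $(1+ak^2)(b-a)k^2$ and its trace is at most
$2(1+bk^2)$. Hence
\[
\int(\E+\F_2)(\tilde v)\ge\frac{a(b-a)}{4b}\|\tilde v'\|_{L^2}^2.
\]
For the cubic terms, the Gagliardo--Nirenberg inequality and
\eqref{e.W} give
\begin{align*}
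\int\psi^2|\F_3(v)|
&\lesssim\|v\|_{L^2}\|\tilde v\|_{L^4}^2
+\|v\|_{L^\infty}\|\tilde v\|_{L^2}\|\psi v'\|_{L^2}\\
&\lesssim\|v\|_{H^1}\Big(\|\tilde v\|_{L^2}^{3/2}\|\tilde v'\|_{L^2}^{1/2}
+\|\tilde v\|_{L^2}\|\tilde v'\|_{L^2}+\nu\|\tilde v\|_{L^2}^2\Big).
\end{align*}
Young's inequality and $\|v\|_{H^1}\le1$ now yield \eqref{e.vir1}.
\end{proof}

\section{Decomposition of perturbed wave trains}

Let $\alpha_*=\min_j\alpha(s_j)$ and
$\sigma_0=\frac12(1+\min_j|s_j|)$. We fix $\nu>0$ and $\beta$ with
\[
\nu\le\frac{\alpha_*}{120},\qquad C_0\nu\le\frac{\sigma_0-1}4,\qquad
\beta=\frac\nu2.
\]
Let $\gamma$ be the smallest of the decay rates that
Proposition~\ref{p.lin}(ii) gives for this $\beta$ and the speeds
$|s_j|$. Fix $\nu_*\in(0,\beta/2]$ with
$4\nu_*(1+\max_j|s_j|)\le\gamma$. Finally, fix a smooth function
$\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$
on $[1,\infty)$, and put $\chi_R(y)=\chi(y-R)$. The large number $R$
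will be chosen in section~\ref{s.loc}.

We represent the solution as
\[
u=\sum_jU_j+v,\qquad U_j=u_{c_j}(\cdot-x_j).
\]
The remainder as seen from the $j$th wave is
\[
v_j(y)=v(y+x_j)\ \text{ if }s_j>0,\qquad
v_j(y)=(\mathcal Rv)(y-x_j)\ \text{ if }s_j<0.
\]
The parameters are fixed by the conditions
\begin{equation}\label{e.orth}
\ip{\chi_Rv_j,\zeta^*_{i,|c_j|}}=0,\qquad i=1,2,\quad j=1,\dots,N.
\end{equation}
This construction is symmetric under $\mathcal R$, so each estimate for
right-moving waves has a counterpart for left-moving ones. The distance
to the reference train is measured by
\[
\bM=\|v\|_{H^1}+\sum_j|c_j-s_j|+\sum_{j<N}e^{-\alpha_jd_j/2}.
\]

\begin{lemma}\label{l.dec}
For each large $R$ there are $\delta_R,C_R>0$ with the following
property. Suppose that $u$ has a representation
$(\hat c,\hat x,\hat v)$ with $\bM\le\delta_R$. Then exactly one
$(c,x)$ within distance $2C_R\delta_R$ of $(\hat c,\hat x)$ satisfies
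\eqref{e.orth}. It depends smoothly on $u$ in the $L^2$ norm, and
$|c-\hat c|+|x-\hat x|\le C_R\|\hat v\|_{L^2}$.
\end{lemma}

\begin{proof}
The functions $\chi_R\zeta^*_{i,c}$ are smooth and decay exponentially.
So the left sides of \eqref{e.orth} are smooth functions of
$u\in L^2$ and $(x,c)$. Their first and second derivatives are bounded
in terms of $R$, uniformly in the positions.

Consider the Jacobian in $(x,c)$ at $\hat v=0$. Its $j$th diagonal
block is $\pm(\ip{\chi_R\zeta_k,\zeta_i^*})_{i,k}$, which tends to
$\pm I$ as $R\to\infty$. For fixed $R$, the other blocks tend to zero
as $\delta_R\to0$. The implicit function theorem therefore applies with
uniform constants.
\end{proof}

Since $u\in C(\R;H^1)\cap C^1(\R;L^2)$, for small $\ep$ we obtain $C^1$
parameters satisfying \eqref{e.orth} near $t=0$, with
\begin{equation}\label{e.init}
\|v(0)\|_{H^1}+|c_j(0)-c_j^0|+|x_j(0)-x_j^0|\le C_R\|v_0\|_{H^1},
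\qquad\bM(0)\le C_R\ep.
\end{equation}
If they exist on $[0,T)$ with $T<\infty$ and $\bM\le\delta_R/2$, they
extend beyond $T$. To see this, use the parameters at a time close to
$T$ as $(\hat c,\hat x)$. By uniform continuity of $u$, the lemma gives
a branch on an interval that reaches past $T$. By uniqueness and
continuity, this branch agrees with the old one.

Until the end of section~\ref{s.int} we assume that the decomposition
exists on $[0,T]$ and that
\begin{equation}\label{e.apr}
\bM(t)\le\delta_1\qquad(0\le t\le T),
\end{equation}
where $\delta_1\le\delta_R/2$ is small. Constants $C$ do not depend on
$R$, $\delta_1$ or $T$, while $C_R$ may depend on $R$. By $o(1)$ we mean
a number that tends to zero as $\delta_1\to0$ with $R$ fixed.

\subsection{The source terms}
Since $LU_k+f(U_k,U_k)=-c_k\pd_xU_k$, the remainder satisfies
\begin{equation}\label{e.v}
\pd_tv=Lv+f(v,v)+\sum_kF_k,\qquad F_k=2f(U_k,v)+\ell_k+g_k,
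\end{equation}
where
\[
\ell_k=(\dot x_k-c_k)\pd_xU_k-\dot c_k\pd_cU_k,\qquad
g_k=\sum_{l\ne k}f(U_k,U_l).
\]
We measure $v$ near each wave with the weight
\[
W(y)=\begin{cases}e^{\beta y},&y\le R,\\
e^{\beta R-\nu(y-R)},&y\ge R,\end{cases}
\qquad e^{-\nu|y|}\le W(y)\le C_Re^{-\beta|y|},
\]
and we put
\[
z_j=\|Wv_j\|_{H^1},\qquad m_j=|\dot x_j-c_j|+|\dot c_j|,\qquad
Z_j=z_j+m_j.
\]
The overlap of the waves is measured by
\[
h_{kl}=e^{-\frac9{10}\alpha_{kl}|x_k-x_l|},\qquad h=\sum_{k<l}h_{kl}.
\]
For $k<l$ we have
$\alpha_{kl}(x_l-x_k)\ge\min(\alpha_kd_k,\alpha_{l-1}d_{l-1})$, so
\begin{equation}\label{e.h}
h\lesssim\bM^{9/5}.
\end{equation}

For small $\delta_1$, the wave $U_k$ and its derivatives in $x$ and $c$
up to order three are $O(\phi_k)$, where
$\phi_k=e^{-\frac{19}{20}\alpha(s_k)|x-x_k|}$. By the triangle
inequality and the choice of $\nu$,
\begin{equation}\label{e.over}
\phi_k\phi_l\le h_{kl}\,e^{-6\nu|x-x_k|}\qquad(k\ne l).
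\end{equation}
Together with \eqref{e.W}, these bounds give
\begin{equation}\label{e.F}
\|e^{5\nu|x-x_k|}g_k\|_{H^1}\lesssim h,\qquad
\|e^{5\nu|x-x_k|}F_k\|_{H^1}\lesssim Z_k+h.
\end{equation}
If $\Theta$ is as in Lemma~\ref{l.vir}, or $\Theta=1$, then
$\Theta(t,x)\le e^{4\nu|x-x_k|}\Theta(t,x_k)$ by \eqref{e.Theta}. Hence
\begin{equation}\label{e.src}
\Big|\int\Theta\,\E'(v)F_k\,dx\Big|
\lesssim\Theta(t,x_k)\,(Z_k^2+h^2).
\end{equation}

\section{Modulation equations and the cut-off remainder}

We next bound $Z_j$ by the size of $v$ near the cutoff. Put
\[
\psi_R(y)=\sech\nu(y-R),\qquad D_j=\|\psi_Rv_j\|_{H^1}.
\]

\begin{lemma}\label{l.mod}
If $R$ is large and then $\delta_1$ is small, we have on $[0,T]$
\begin{gather}
\sum_jm_j\le C_R\Big(\sum_jz_j+h\Big)\le C_R\bM,\label{e.mod}\\
Z_j(t)\lesssim e^{-\gamma t}z_j(0)+S_j(t)
+\int_0^te^{-\gamma(t-\tau)}S_j(\tau)\,d\tau,\label{e.Z}
\end{gather}
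where
\[
S_j=e^{\beta R}D_j+C_Rh+o(1)\sum_ke^{-\nu_*|x_j-x_k|}Z_k.
\]
\end{lemma}

\begin{proof}
By reflection we may take $s_j>0$. Use the variable $y=x-x_j$, and
write $c=c_j$, $\eta=\dot x_j-c_j$ and $w=\chi_Rv_j$. By \eqref{e.v},
\begin{equation}\label{e.w}
\pd_tw=\LL_cw+\eta\pd_yw+\chi_R(\eta\zeta_{1,c}+\dot c\,\zeta_{2,c})
-\eta\chi_R'v_j+H,
\end{equation}
where
\[
H=[\chi_R,\LL_c]v_j+\chi_R\Big(f(v_j,v_j)+g_j+\sum_{k\ne j}F_k\Big).
\]
We claim that
\begin{equation}\label{e.H}
\|H\|_{H^1_\beta}\lesssim S_j.
\end{equation}

First consider the commutator. From the identity
\[
[\chi_R,B^{-1}]=-bB^{-1}(2\chi_R'\pd+\chi_R'')B^{-1}
\]
and \eqref{e.W} we get
\begin{equation}\label{e.comm}
\|[\chi_R,B^{-1}]g\|_{H^1_\beta}
\lesssim e^{\beta R}\|B^{-1}g\|_{H^1(R,R+1)}
\lesssim e^{\beta R}\|\psi_Rg\|_{L^2}.
\end{equation}
With $v_j=(q,r)$, the first component of $[\chi_R,\LL_c]v_j$ is
$-\chi_R'(cq+r)$. The second is
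\begin{multline*}
-c\chi_R'r-B^{-1}A(\chi_R'q)
-2B^{-1}\big(\chi_RG(u_c,v_j)-G(u_c,\chi_Rv_j)\big)\\
+[\chi_R,B^{-1}]\Big(\big(1-\tfrac ab\big)q'-2G(u_c,v_j)\Big).
\end{multline*}
The last term is covered by \eqref{e.comm}. Each of the others is a
bounded operator on $H^1_\beta$ applied to $\chi_R'v_j$. Thus
$\|[\chi_R,\LL_c]v_j\|_{H^1_\beta}\lesssim e^{\beta R}D_j$.

For the rest of $H$ we use
$\|\chi_Rg\|_{H^1_\beta}\lesssim\|Wg\|_{H^1}$. By \eqref{e.W} and
\eqref{e.F},
\begin{gather*}
\|Wf(v_j,v_j)\|_{H^1}\lesssim\delta_1z_j,\qquad
\|Wg_j\|_{H^1}\le C_Rh,\\
\|WF_k\|_{H^1}\le C_Re^{-\beta|x_j-x_k|}(Z_k+h).
\end{gather*}
Since $\nu_*\le\beta/2$ and the gaps are large, \eqref{e.H} follows.

Now differentiate $\ip{w,\zeta^*_{i,c}}=0$ in time and use
\eqref{e.w}. The term $\ip{\LL_cw,\zeta^*_{i,c}}$ vanishes by
Proposition~\ref{p.lin}(i), and we obtain
\[
\ip{\chi_R(\eta\zeta_{1,c}+\dot c\,\zeta_{2,c}),\zeta^*_{i,c}}
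=O\big(m_jz_j+\|H\|_{H^1_\beta}\big),\qquad i=1,2.
\]
The matrix on the left is close to the identity for large $R$, and
$z_j\le C_R\delta_1=o(1)$. Hence $m_j\lesssim S_j$. Summing over $j$,
absorbing the term $o(1)\sum_km_k$, and using $D_j\lesssim z_j$, we get
\eqref{e.mod}.

In particular $|c-s_j|+|\eta|=o(1)$, so Proposition~\ref{p.lin}(ii)
applies to \eqref{e.w}. The forcing consists of the last three terms.
It is continuous with values in $H^1_\beta$, and its norm is $O(S_j)$.
Since $z_j\lesssim\|w\|_{H^1_\beta}+e^{\beta R}D_j$ and
$\|w\|_{H^1_\beta}\lesssim z_j$, this proves \eqref{e.Z}.
\end{proof}

\section{Local energy estimate with a priori smallness assumptions}
\label{s.loc}

We now close the estimates. With the decay rates of
Theorem~\ref{t.3} in mind, we include an auxiliary factor $\omega$. It
is either the constant $1$ or
\begin{equation}\label{e.omega}
\omega(t,x)=1+\tanh\nu_*(x-\sigma_0t-y_0),\qquad y_0\in\R.
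\end{equation}
Write $\omega_k(t)=\omega(t,x_k(t))$ and
\[
Y_k=\int_0^T\omega_kZ_k^2\,dt,\qquad
X=\int\omega(0,x)\E(v(0))\,dx+\sum_k\int_0^T\omega_kh^2\,dt.
\]

\begin{proposition}\label{p.loc}
One can choose $R$, and then $\delta_1$, so that \eqref{e.apr} implies
\begin{equation}\label{e.loc}
\sum_{s_j>0}Y_j\le C_RX+\frac12\sum_{s_k<0}Y_k,
\end{equation}
uniformly in $T$ and $\omega$.
\end{proposition}

\begin{proof}
Let $s_j>0$. By \eqref{e.mod} and the choice of $\nu_*$,
\[
\dot x_j\ge\sigma_0,\qquad|\dot\omega_j|\le\gamma\omega_j,\qquad
\omega_j(t)\le e^{2\nu_*|x-x_j|}\omega(t,x).
\]
The last bound gives $\omega_j(0)z_j(0)^2\le C_RX$ and
$\omega_je^{-2\nu_*|x_j-x_k|}\le\omega_k$. Multiply \eqref{e.Z} by
$\omega_j(t)^{1/2}$. Since
$\omega_j(t)^{1/2}\le e^{\gamma(t-\tau)/2}\omega_j(\tau)^{1/2}$ for
$\tau\le t$, Young's inequality gives
\begin{equation}\label{e.Y}
Y_j\le Ce^{2\beta R}\int_0^T\omega_jD_j^2\,dt+C_RX+o(1)\sum_kY_k.
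\end{equation}

To estimate $D_j$, apply Lemma~\ref{l.vir} with $\sigma=\sigma_0$ and
\[
\Theta=\omega\cdot\big(1+\tanh\nu(x-x_j-R)\big).
\]
The coefficient in \eqref{e.vir} is at least $(\sigma_0-1)/2$. Let
$y=x-x_j$. For $y\ge0$ we have $\Theta_x\ge\nu\omega_j\psi_R^2$, and for
$y\le0$ we have $\psi_R\le2e^{-\nu R}W$. Therefore
\[
\omega_jD_j^2\lesssim\int\Theta_x\E(v)\,dx+e^{-2\nu R}\omega_jz_j^2.
\]
At the positions of the waves,
\[
\Theta(t,x_k)\le\begin{cases}2\omega_k,&k>j,\\
2e^{-2\nu R}\omega_j,&k=j,\\ o(1)\,\omega_k,&k<j.\end{cases}
\]
Integrating \eqref{e.vir} and using \eqref{e.src}, we find
\[
\int_0^T\omega_jD_j^2\,dt\le
C\Big(X+e^{-2\nu R}Y_j+\sum_{k>j}Y_k\Big)+o(1)\sum_kY_k.
\]
Insert this into \eqref{e.Y}. Since $2\beta=\nu$,
\[
Y_j\le Ce^{-\nu R}Y_j+C_R\Big(X+\sum_{k>j}Y_k\Big)+o(1)\sum_kY_k.
\]
Here $C$ does not depend on $R$, so we may fix $R$ with
$Ce^{-\nu R}\le\frac12$. Every wave with $k>j$ moves to the right.
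Induction downward from $j=N$ therefore gives
\[
\sum_{s_j>0}Y_j\le C_RX+o(1)\sum_kY_k.
\]
Taking $\delta_1$ small, we obtain \eqref{e.loc}.
\end{proof}

From now on $R$ is fixed, and constants may depend on it. Put
$Z=\sum_jZ_j$.

\begin{corollary}\label{c.energy}
Under \eqref{e.apr},
\[
\sup_{[0,T]}\|v\|_{H^1}^2+\int_0^TZ^2\,dt
\lesssim\|v_0\|_{H^1}^2+\int_0^Th^2\,dt.
\]
\end{corollary}

\begin{proof}
Add \eqref{e.loc} with $\omega=1$ to its reflected counterpart, and use
\eqref{e.init}. This bounds $\int Z^2$. By Lemma~\ref{l.vir} and
\eqref{e.src} with $\Theta=1$, we have
$|\frac d{dt}E(v)|\lesssim Z^2+h^2$, which bounds $v$.
\end{proof}

\part{Nonlinear stability}

It remains to control the speeds and the overlap $h$. For this we need
the leading term of the force between neighboring waves.

\section{Interaction of the waves}\label{s.int}

The derivative $\dot c_j$ contains terms linear in $v$, which need not
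be integrable in time. As in \cite[Lemma 10.1]{MPQ}, we remove them by
correcting the speed. Since $E'_{s_j}\ne0$, the relation
\begin{equation}\label{e.p}
E_{p_j}=E_{c_j}+(U_j,v)_E
\end{equation}
defines a $C^1$ function $p_j(t)$ near $s_j$, with
$|p_j-c_j|\lesssim z_j$. Put $\Delta_j=p_{j+1}-p_j$ and
\[
\rho_j=\kappa(s_j)e^{-\alpha(p_j)d_j/2}\quad\text{if }s_j=s_{j+1}.
\]
Set $\rho_j=0$ for all other $j$, including $j=0$ and $j=N$. Let
\[
\rho=\sum_j\rho_j,\qquad
\Gamma=\rho^2+\sum_{j<N}\rho_j|\Delta_j|,\qquad
h_0=\sum_{s_k<s_l}h_{kl}.
\]

If $s_j=s_{j+1}$, the mean value theorem gives
\begin{equation}\label{e.rho}
\big|\rho_j-\kappa(s_j)e^{-\alpha_jd_j/2}\big|
\lesssim|p_j-s_j|e^{-\alpha_jd_j/4}\lesssim\bM^{3/2}.
\end{equation}
In particular $\rho\lesssim\bM$. Since $\frac78<\frac9{10}$, we also
have $h_{j,j+1}\lesssim\rho_j^{7/4}$ in this case. Hence
\begin{equation}\label{e.hrho}
h\lesssim\rho^{7/4}+h_0,\qquad
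h_{kl}\lesssim\rho^{7/2}+h_0\quad\text{if }|k-l|\ge2.
\end{equation}
Waves with different reference speeds separate at a linear rate, by
\eqref{e.mod}. So \eqref{e.init} and \eqref{e.h} give
\begin{equation}\label{e.h0}
h_0(t)\lesssim\ep^{9/5}e^{-\theta t},
\end{equation}
where $\theta>0$ depends only on $a$, $b$ and the $s_j$.

\begin{lemma}[Perturbed Toda lattice]\label{l.toda}
Under \eqref{e.apr} we have $|\dot p_j|\lesssim Z_j^2+h$, and
\begin{equation}\label{e.toda}
\dot p_j=\alpha(s_j)(\rho_{j-1}^2-\rho_j^2)+O(\NN),\qquad
\dot\rho_j=-\tfrac12\alpha(s_j)\rho_j\Delta_j+O(\NN),
\end{equation}
where $\NN=\bM^{3/4}\Gamma+Z^2+\rho Z+h_0$.
\end{lemma}

\begin{proof}
Differentiate \eqref{e.p}, using \eqref{e.v} and
$\pd_tU_j=LU_j+f(U_j,U_j)-\ell_j$. The terms containing $L$ cancel by
skewness. The terms $(f(U_j,U_j),v)_E$ and $2(U_j,f(U_j,v))_E$ cancel by
\eqref{e.polar}. The term $(U_j,\ell_j)_E$ cancels
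$\frac d{dt}E_{c_j}$. What remains is
\begin{multline}\label{e.pdot}
E'_{p_j}\dot p_j=(U_j,f(v,v))_E-(\ell_j,v)_E
+\sum_{k\ne j}(U_j,2f(U_k,v)+\ell_k)_E\\
+2\sum_{k<l}(U_j,f(U_k,U_l))_E.
\end{multline}
Note that
$(U_j,f(u,\tilde u))_E=c_j\int q_{c_j}(x-x_j)G(u,\tilde u)\,dx$. So the
right side of the first line of \eqref{e.pdot} is $O(Z_j^2+hZ)$, by
\eqref{e.over}. The second line is $O(h)$. This proves the first
assertion.

In the second line, a term with three distinct indices is
$O(h_{ii'})$, where $i$ and $i'$ are the extreme ones. The other terms
are
\[
I_{jk}=2(U_j,f(U_j,U_k))_E=O(h_{jk}),\qquad k\ne j.
\]
By \eqref{e.hrho}, all terms are $O(\rho^{7/2}+h_0)$, except the
$I_{jk}$ with $|j-k|=1$ and $s_j=s_k$. These are computed in
Appendix~\ref{a.force}. If $s_j=s_{j+1}=s$, then
\begin{equation}\label{e.force}
\begin{aligned}
I_{j+1,j}&=(\mathcal K_s+O(\bM))e^{-\alpha(c_j)d_j}+O(\rho_j^{7/2}),\\
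I_{j,j+1}&=-(\mathcal K_s+O(\bM))e^{-\alpha(c_{j+1})d_j}
+O(\rho_j^{7/2}),
\end{aligned}
\end{equation}
with $\mathcal K_s=32(s^2-1)^3/s=\alpha(s)\kappa(s)^2E_s'$.

For $c$ near $s$ we have
\[
|e^{-\alpha(c)d_j}-e^{-\alpha(p_j)d_j}|\lesssim|c-p_j|\rho_j^{7/4},
\]
and $|c_j-p_j|+|c_{j+1}-p_j|\lesssim Z+|\Delta_j|$. Also
$E'_{p_j}=E'_{s_j}+O(\bM)$. The error in the first equation of
\eqref{e.toda} is therefore bounded by a multiple of
\[
\bM\rho^2+Z^2+\rho^{7/4}Z+\rho^{7/2}
+\rho^{3/4}\sum_k\rho_k|\Delta_k|+h_0\lesssim\NN.
\]

For the second equation, write
\[
\dot\rho_j=-\tfrac12\rho_j\big(\alpha(p_j)\dot d_j
+\alpha'(p_j)\dot p_jd_j\big).
\]
Here $\dot d_j=\Delta_j+O(Z)$ and $\alpha(p_j)=\alpha(s_j)+O(\bM)$.
Moreover $\rho_jd_j\lesssim\bM^{3/4}$ and
$|\dot p_j|\lesssim\rho^2+\NN$. The claim follows.
\end{proof}

\section{Proof of asymptotic stability}

\subsection{Global bounds}
Define
\[
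M(T)=\ep+\sup_{[0,T]}\bM+\int_0^T\Gamma\,dt.
\]
Let $J(t)$ be the symmetric tridiagonal matrix with $J_{jj}=p_j$ and
$J_{j,j+1}=\rho_j$. We write $|\cdot|$ for the operator norm of a
matrix.

\begin{lemma}\label{l.boot}
Suppose that $\delta_1$ is small, that the decomposition exists on
$[0,T]$, and that $M(T)\le\delta_1$. Then $M(T)\le C\ep$, with $C$
independent of $T$ and $\delta_1$. Moreover, the ordered eigenvalues of
$J(t)$ vary by $O(\ep^{3/2})$ on $[0,T]$.
\end{lemma}

\begin{proof}
Write $M=M(T)$. By \eqref{e.hrho} and \eqref{e.h0},
\[
\int_0^Th^2\,dt\lesssim(\sup\rho)^{3/2}\int_0^T\rho^2\,dt+\ep^{18/5}
\lesssim M^{5/2}.
\]
Corollary~\ref{c.energy} then gives
\begin{equation}\label{e.vZ}
\sup_{[0,T]}\|v\|_{H^1}+\|Z\|_{L^2(0,T)}
\lesssim\|v_0\|_{H^1}+M^{5/4}.
\end{equation}
Since $\|\rho\|_{L^2(0,T)}\le M^{1/2}$, it follows that
\begin{equation}\label{e.N}
\int_0^T\NN\,dt\lesssim M^{7/4}+M^2+M^{3/2}+\ep^{9/5}\lesssim M^{3/2}.
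\end{equation}

Let $K$ be the skew-symmetric tridiagonal matrix with
$K_{j,j+1}=-\frac12\alpha(s_j)\rho_j$. Since $\rho_j=0$ unless
$s_j=s_{j+1}$, the matrix $K$ commutes with $\Sigma=\diag(s_j)$, and
\eqref{e.toda} takes Flaschka's form
\[
\dot J=[K,J]+O(\NN).
\]
Solve $\dot Q=KQ$ with $Q(0)=I$. Then $Q$ is orthogonal and commutes
with $\Sigma$. Also $\frac d{dt}(Q^{\mathsf T}JQ)=O(\NN)$, so
\begin{equation}\label{e.iso}
|Q(t)^{\mathsf T}J(t)Q(t)-J(0)|\lesssim M^{3/2}.
\end{equation}
Since $|J(0)-\Sigma|\lesssim\ep$, we conclude that
\begin{equation}\label{e.JS}
\sum_j|p_j-s_j|+\rho\lesssim|J(t)-\Sigma|\lesssim\ep+M^{3/2}.
\end{equation}

Next we bound $\int\Gamma$. The first equation of \eqref{e.toda}
telescopes to
\[
\frac d{dt}\sum_{k>j}p_k=\alpha(s_j)\rho_j^2+O(\NN).
\]
By \eqref{e.N} and \eqref{e.JS}, this gives
$\int_0^T\rho^2\,dt\lesssim\ep+M^{3/2}$. When $s_j=s_{j+1}$, consider
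also
\[
\Phi_j=\frac{\rho_j\Delta_j}{(\rho_j^2+\Delta_j^2)^{1/2}},\qquad
\Psi_j=\frac{\rho_j\Delta_j^4}{(\rho_j^2+\Delta_j^2)^{3/2}}.
\]
The partial derivatives of $\Phi_j$ in $\rho_j$ and $\Delta_j$ are
bounded by $1$, and \eqref{e.toda} yields
\[
\dot\Phi_j=-\tfrac12\alpha(s_j)\Psi_j+O(\rho^2+\NN).
\]
We have $|\Phi_j|\le\rho_j$ and
$\rho_j|\Delta_j|\le\rho_j^2+\sqrt8\,\Psi_j$. Integration therefore
gives $\int_0^T\Gamma\,dt\lesssim\ep+M^{3/2}$.

Finally, $d_j$ increases when $s_j<s_{j+1}$, and \eqref{e.rho} controls
the other gaps. Combining this with \eqref{e.vZ} and \eqref{e.JS}, we
get $M\lesssim\ep+M^{5/4}$. So $M\lesssim\ep$ if $\delta_1$ is small.
The assertion about the eigenvalues follows from \eqref{e.iso} and
Weyl's inequality.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem~\ref{t.1}]
Take $\delta$ so small that $M(0)\le\delta_1/2$ and that the bound in
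Lemma~\ref{l.boot} is at most $\delta_1/2$. The function $M(T)$ is
continuous, and the decomposition can be continued while
$\bM\le\delta_1$. Hence it exists for all $t\ge0$, and
$M(\infty)\lesssim\ep$. Now \eqref{OS} follows from \eqref{e.vZ}, and
\eqref{PS} from \eqref{e.mod}. Moreover $Z,h\in L^2(0,\infty)$ and
$\Gamma,\NN\in L^1(0,\infty)$.

By \eqref{e.toda}, $\dot p_j$ and $\dot\rho_j$ are integrable. So $p_j$
has a limit $c_j^+$. Likewise $\rho_j$ has a limit, which is zero
because $\rho_j\in L^2$. Thus every gap tends to infinity, and $h\to0$.

Let $\bar\sigma=1+C_0\sup_t\|v\|_{H^1}^{4/3}$, so that
$\bar\sigma\le1+C\ep^{4/3}<\sigma_0$. Given $\sigma>\bar\sigma$, choose
$\sigma'\in(\bar\sigma,\sigma)$ and $\nu'\in(0,\nu]$ with
$C_0\nu'\le\sigma'-\bar\sigma$. For fixed $t$, apply Lemma~\ref{l.vir}
with $\nu'$, $\sigma'$ and
\[
\Theta^{(t)}(\tau,x)=1+\tanh\nu'\big(x-\sigma'\tau-(\sigma-\sigma')t\big).
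\]
Using \eqref{e.src}, we obtain
\begin{multline}\label{e.trans}
\|v(t)\|_{H^1(x\ge\sigma t)}^2\lesssim
\int\Theta^{(t)}(0,x)\E(v(0))\,dx\\
+\sum_k\int_0^\infty\Theta^{(t)}(\tau,x_k(\tau))(Z_k^2+h^2)\,d\tau.
\end{multline}
As $t\to\infty$, the function $\Theta^{(t)}$ tends to zero pointwise
and stays below $2$. So the right side tends to zero. By reflection,
$\|v(t)\|_{H^1(|x|\ge\sigma t)}\to0$.

Taking $\sigma=\sigma_0$ shows that $z_j\to0$, because
$|x_j(t)|-\sigma_0t\to\infty$. Then $m_j\to0$ by \eqref{e.mod}. Hence
$c_j\to c_j^+$ and $\dot x_j\to c_j^+$, and \eqref{AS} follows. The
limits are ordered because the gaps stay positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.2}]
We have $J(t)\to\diag(c_j^+)$. By Lemma~\ref{l.boot}, to prove
\eqref{e.eig} it suffices to show that $J(0)=J^0+O(\ep^{3/2})$. For the
off-diagonal entries this follows from \eqref{e.init} and
\eqref{e.rho}.

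For the diagonal entries, note that at $t=0$
\[
v=v_0+\sum_k(U_k^0-U_k),\qquad\|U_k^0-U_k\|_{H^1}\lesssim\ep.
\]
Since $E$ is quadratic,
\[
E(U_j)+(U_j,U_j^0-U_j)_E=E(U_j^0)-E(U_j^0-U_j).
\]
For $k\ne j$ we have $(U_j,U_k^0-U_k)_E=O(\ep h)$. Thus \eqref{e.p}
gives
\[
E_{p_j(0)}=E_{c_j^0}+(U_j^0,v_0)_E+O(\ep^2),
\]
that is, $p_j(0)=J^0_{jj}+O(\ep^2)$.

Now suppose that all $s_j$ are equal. The solution $u(-t,-x)$ has data
of the form \eqref{e.data}, with the same $\ep$ and with the waves in
reverse order. Its matrix is $J^0$ with the indices reversed, and has
the same eigenvalues. Applying Theorem~\ref{t.1} and \eqref{e.eig} to
this solution completes the proof.
\end{proof}

\section{Localized perturbations}

We now prove Theorem~\ref{t.3}. In this section implied constants may
depend on the solution, and $\theta>0$ may decrease from line to line.

\subsection{Convergence of the phases}
Since the $c_j^+$ are distinct, $h=O(e^{-\theta t})$. Also $v(0)-v_0$
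and its derivative decay exponentially in $x$. Put
\[
\Omega(t)=\TT(\theta t)+e^{-\theta t}.
\]
Given $t_1>0$, use \eqref{e.omega} with $y_0=\frac12(\sigma_0-1)t_1$. If
$s_j>0$, then $\dot x_j-\sigma_0\ge\frac12(\sigma_0-1)$, so
$\omega_j\gtrsim1$ on $[t_1,\infty)$. On the other hand,
$\omega\le2e^{2\nu_*(x-\sigma_0t-y_0)}$. Hence each of the following is
$O(e^{-\theta t_1})$:
\begin{itemize}
\item $\omega(0,x)$, for $x\le\theta t_1$;
\item $\omega_k(t)$, for $t\le\theta t_1$ and all $k$;
\item $\omega_k(t)$, for all $t\ge0$ if $s_k<0$.
\end{itemize}
Letting $T\to\infty$ in \eqref{e.loc}, we find
\begin{equation}\label{e.tail}
\int_{t_1}^\infty Z_j^2\,dt\lesssim\Omega(t_1)\qquad(s_j>0).
\end{equation}
The same three bounds hold for $\Theta^{(t_1)}$ in place of $\omega$.
So \eqref{e.trans} and \eqref{e.tail} give
\begin{equation}\label{e.vrate}
\|v(t)\|^2_{H^1(x\ge\sigma t)}\lesssim\Omega(t).
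\end{equation}

Let $s_j>0$. Taking $\sigma=\sigma_0$ in \eqref{e.vrate} gives
$z_j^2\lesssim\Omega$. By Lemma~\ref{l.toda} and \eqref{e.tail},
$|p_j-c_j^+|\lesssim\Omega$. Therefore
\[
|c_j-c_j^+|\lesssim\Omega^{1/2},\qquad
|\dot x_j-c_j^+|\lesssim Z_j+\Omega.
\]
For $t\ge1$ let $\Lambda(t)=\int_{t/2}^\infty(\Omega(\tau)/\tau)^{1/2}d\tau$,
which is finite by hypothesis. Since $\Omega$ decreases,
$(t\Omega(t))^{1/2}\lesssim\Lambda(t)\lesssim1$. It follows that
$\Omega(\tau)\lesssim(\Omega(\tau)/\tau)^{1/2}$, and so
$\int_t^\infty\Omega\,d\tau\lesssim\Lambda(t)$. By the Cauchy--Schwarz
inequality on dyadic intervals,
\[
\int_t^\infty Z_j\,d\tau\lesssim
\sum_{n\ge0}\big(2^nt\,\Omega(2^nt)\big)^{1/2}\lesssim\Lambda(t).
\]
Thus $x_j^+$ exists, and $|x_j(t)-c_j^+t-x_j^+|\lesssim\Lambda(t)$. The
left-moving waves are exponentially small on $x\ge\sigma t$. Together
with \eqref{e.vrate}, this proves part (1).

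\subsection{Exponentially localized data}
Under the assumptions of part (2) we have $h=h_0$. So the exponent
$\theta$ in \eqref{e.tail} depends only on $a$, $b$ and the $s_j$. Apply
\eqref{e.tail} and its reflection, and then the Cauchy--Schwarz
inequality on unit intervals. This gives
\[
\int_t^\infty(Z+h)\,d\tau=O(e^{-2\theta_1t}),
\]
where $\theta_1>0$ depends also on $\mu$, but not on the solution.
Hence $c_j-c_j^+$ and $x_j-c_j^+t-x_j^+$ are $O(e^{-2\theta_1t})$. By
\eqref{e.F}, so is $\int_t^\infty\|F\|_{H^1}d\tau$, where
$F=\sum_kF_k$.

The group $e^{tL}$ is isometric in the energy norm. Therefore
$V=v+\tilde w$ solves \eqref{e.sys}, with
$\|\tilde w\|_{H^1}=O(e^{-\theta_1t})$, exactly when $\tilde w$ has this
decay and
\[
\tilde w(t)=\int_t^\infty e^{(t-\tau)L}
\big(F-f(2v+\tilde w,\tilde w)\big)(\tau)\,d\tau.
\]
Consider a fixed ball for the norm
$\sup_{t\ge t_1}e^{\theta_1t}\|\tilde w(t)\|_{H^1}$. On it, the right
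side has Lipschitz constant at most
\[
C\ep/\theta_1+O(e^{-\theta_1t_1}),
\]
with $C$ independent of the solution. Its value at $\tilde w=0$ has norm
$O(e^{-\theta_1t_1})$. For $\delta_\mu$ small and $t_1$ large it is thus
a contraction of the ball. This gives existence and uniqueness of $V$
on $[t_1,\infty)$, and $V$ extends to all times by well-posedness.
Finally, $E(V)=\lim_{t\to\infty}E(v(t))\le C\ep^2$. The proof of
Theorem~\ref{t.3} is complete.

\appendix

\section{Independence of the exponential weight}\label{a.weight}

Let $c>1$ and $\beta,\beta'\in(0,\alpha(c))$. Suppose that
$z\in H^1_\beta$ satisfies $\LL_cz=\lambda z$ with $\re\lambda\ge0$. We
show that $z\in H^1_{\beta'}$.

We have $(\lambda-L-c\pd)z=g$, where $g=2f(u_c,z)$. For every $\mu$
between $\beta$ and $\beta'$ we have $|\mu-\beta|<\alpha(c)$ and
$\mu<b^{-1/2}$. Hence $g\in H^1_\mu$.

Let $S(\xi)=((1+a\xi^2)/(1+b\xi^2))^{1/2}$. By
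\cite[Lemma 3.1 and Corollary 3.2]{MPQ}, the symbol of $L+c\pd$ at
$\xi=k+i\mu$ is diagonalized by matrices that are bounded together with
their inverses. Its eigenvalues $i\xi(c\pm S(\xi))$ have real part at
most $-\mu(c-S(i\mu))<0$. So the symbol of $(\lambda-L-c\pd)^{-1}$ is
analytic and bounded on the strip in which $\mu$ lies between $\beta$
and $\beta'$. The Paley--Wiener theorem now gives $z\in H^1_{\beta'}$.

\section{The force between neighboring waves}\label{a.force}

We prove \eqref{e.force}. Write $c=c_j$, $\tilde c=c_{j+1}$ and $d=d_j$.
Since $G(u_c,u_c)=-\frac32c\,(q_c^2)'$, the identity \eqref{e.polar}
gives
\[
I_{j+1,j}=-\big(f(U_{j+1},U_{j+1}),U_j\big)_E
=-\frac32c\tilde c\int q_{\tilde c}(y)^2q_c'(y+d)\,dy.
\]
By \eqref{e.sol}, for all $x\in\R$,
\[
q_c'(x)=-\frac{4(c^2-1)}c\,\alpha(c)e^{-\alpha(c)x}
+O\big(e^{-\frac95\alpha(c)x}\big).
\]
Indeed, the error is $O(e^{-2\alpha(c)x})$ for $x\ge0$ and
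$O(e^{\alpha(c)|x|})$ for $x\le0$. When $c$ and $\tilde c$ are near $s$,
the function $q_{\tilde c}^2e^{\frac95\alpha(c)|y|}$ has bounded
integral. Hence
\[
I_{j+1,j}=\mathcal K(c,\tilde c)e^{-\alpha(c)d}
+O\big(e^{-\frac95\alpha(c)d}\big),
\]
where
\[
\mathcal K(c,\tilde c)=6\tilde c(c^2-1)\alpha(c)
\int q_{\tilde c}(y)^2e^{-\alpha(c)y}\,dy.
\]
The error is $O(\rho_j^{7/2})$ because $\frac95>\frac74$. The function
$\mathcal K$ is smooth near $(s,s)$. From
\[
\int_\R e^{-2x}\sech^4x\,dx=\int_\R(2\sech^2x-\sech^4x)\,dx=\frac83
\]
we get $\mathcal K(s,s)=32(s^2-1)^3/s$. This proves the first line of
\eqref{e.force}. The second follows by exchanging $c$ and $\tilde c$ and
replacing $y$ by $-y$.

\end{document}
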